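\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\textup{(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\L}{\mathbb L}
\newcommand{\m}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\tl}{\widetilde}
\newcommand{\Hhat}{\widehat H}
\newcommand{\Zhat}{\widehat Z}
\newcommand{\KVar}{K_0(\mathrm{Var}_k)}
\newcommand{\KStck}{K_0(\mathrm{Stck}_k)}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\begin{document}

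\title[Flag zeta functions of the cusp]{Flag zeta functions of the cusp,\\ one free summand at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang and Jiang on the motivic flag Quot and Coh zeta functions of $R=k[\![T^2,T^3]\!]$, over any field $k$. The formulas come from writing a submodule of a direct sum as a graph. In particular, the infinite product expansion and the commutativity of the stable Hecke algebra are traced to two properties of $R$: it is Gorenstein, and its nonprincipal ideals are all isomorphic. No $q$-series identity has to be verified.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Over a discrete valuation ring, a sublattice of finite colength is isomorphic to the lattice containing it, so flags of sublattices can be counted one step at a time. Over a singular curve germ the isomorphism class may change at each step. One then needs a matrix of zeta functions indexed by isomorphism classes, an object that goes back to Solomon \cite{Sol77}. Huang and Jiang \cite{HJ26} recently computed the motivic version of this matrix for the cusp. They also found that its coefficients commute in the limit of infinite rank. The purpose of this note is to prove their results more simply, and in a way that explains the commutativity.

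\subsection{Main results}
Let $k$ be any field, and put
\[
R=k[\![T^2,T^3]\!],\qquad \tl R=k[\![T]\!],\qquad \m=T^2\tl R,\qquad
\E_a^{(d)}=\tl R^{a}\oplus R^{d-a}\quad(0\le a\le d).
\]
Let $\L\in\KVar$ be the class of the affine line and let $q=\L^{-1}$. As in \cite{HJ26}, we write $\KStck$ for the completion of $\KVar[q]$ with respect to dimension. We use $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$, $[n]_q=(1-q^n)/(1-q)$, and the Gaussian binomial coefficients $\qbinom{n}{j}_q$.

Given $\mathbf n\in\N^r$ and a finitely generated $R$-module $M$, let $\Quot_{\mathbf n}(M)$ be the variety of flags of submodules $M=L_0\supseteq L_1\supseteq\dots\supseteq L_r$ with $\dim_kL_{i-1}/L_i=n_i$. Let $\Coh_{\mathbf n}(R)$ be the stack of flags of $R$-modules $0=V_0\subseteq\dots\subseteq V_r$ with $\dim_kV_i/V_{i-1}=n_i$. Their generating series are
\begin{align*}
Z_M(t_1,\dots,t_r)&=\sum_{\mathbf n}[\Quot_{\mathbf n}(M)]\,t_1^{n_1}\cdots t_r^{n_r}\in\KVar[\![t_1,\dots,t_r]\!],\\
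\Zhat_R(t_1,\dots,t_r)&=\sum_{\mathbf n}[\Coh_{\mathbf n}(R)]\,t_1^{n_1}\cdots t_r^{n_r}\in\KStck[\![t_1,\dots,t_r]\!].
\end{align*}
The \textit{Hecke transition matrix} $H^{(d)}_n$ has rows and columns indexed by $0,\dots,d$. Its $(a,b)$-entry is the class in $\KVar$ of the locus of $L\in\Quot_n(\E^{(d)}_a)$ with $L\simeq\E^{(d)}_b$. Put
\[
H^{(d)}(t)=\sum_{n\ge0}H^{(d)}_nt^n,\qquad
\Hhat(t)=\sum_{n\ge0}\Hhat_nt^n=\lim_{d\to\infty}H^{(d)}(q^dt).
\]
All limits are taken in each entry and each coefficient separately. We write $e_a$ for the $a$-th standard column vector and $\mathbf 1$ for the column of ones.

\begin{theorem}[{\cite[Theorem 1.4]{HJ26}}]\label{thm:main}\leavevmode
\begin{enumerate}
\item In $\KVar[\![t]\!]$ we have
\[
H^{(d)}(t)_{a,b}=\sum_{l=\max\{a,b\}}^{d}\qbinom{d-a}{d-l}_\L\qbinom{l}{b}_\L
\frac{\L^{(l-b)d}\,t^{2l-a-b}}{(\L^{d-l}t;\L)_l}.
\]
\item The limit $\Hhat(t)$ exists, and
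\[
\Hhat(t)_{a,b}=\sum_{l\ge\max\{a,b\}}\qbinom{l}{b}_q
\frac{q^{l(l-a)-b(l-b)}\,t^{2l-a-b}}{(q;q)_{l-a}(qt;q)_l}.
\]
\item $Z_{\E^{(d)}_a}(t_1,\dots,t_r)=e_a^TH^{(d)}(t_1)\cdots H^{(d)}(t_r)\mathbf 1$.
\item $\Zhat_R(t_1,\dots,t_r)=e_0^T\Hhat(t_1)\cdots\Hhat(t_r)\mathbf 1$.
\item There is a convergent product expansion
\[
\Hhat(t)=\frac1{(qt;q)_\infty}\prod_{s=0}^\infty
\Bigl((1-q^{s+1}t+q^{2s+1}t^2)I+(1-q)q^st\,\Hhat_1\Bigr).
\]
The matrix $\Hhat_1$ is tridiagonal. Its row $a$ has the entries $q^{1-a}[a]_q$, $q[a]_q$ and $q^{a+1}/(1-q)$ in columns $a-1$, $a$ and $a+1$.
\item The series $\Zhat_R(t_1,\dots,t_r)$ is symmetric in its variables.
\end{enumerate}
\end{theorem}

The proof also gives the structure of the stable Hecke algebra.

\begin{theorem}[{\cite[Theorems 1.10 and 7.1]{HJ26}}]\label{thm:hecke}
With $\Hhat_{-1}=0$, we have
\begin{equation}\label{eq:three-term}
[m+1]_\L\Hhat_{m+1}=\Hhat_m\Hhat_1+[m]_\L\Hhat_m+\frac{\L}{\L-1}\Hhat_{m-1}\qquad(m\ge0).
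\end{equation}
Hence the $\Hhat_m$ generate the commutative algebra $\Q(\L)[\Hhat_1]$.
\end{theorem}

Both Theorem~\ref{thm:main}(e) and Theorem~\ref{thm:hecke} will be read off from the following identity in finite rank, which we have not found in the literature. A bar over a matrix means that its last row and column are deleted.

\begin{theorem}[Adding a free summand]\label{thm:branch}
For every $d\ge0$ we have, over $\KVar[\![t]\!]$,
\begin{equation}\label{eq:branch}
\overline H^{(d+1)}(t)=H^{(d)}(t)\left(I+\frac{\L^{2d+1}t^2\,I+t\,D^{(d)}}{1-\L^dt}\right),
\end{equation}
where $D^{(d)}=\overline H^{(d+1)}_1-H^{(d)}_1$.
\end{theorem}

The second factor in \eqref{eq:branch} is a sum over the ideals of $R$. The principal ideals give its scalar part, because $R$ is Gorenstein. The other ideals are isomorphic to one another, so they give multiples of a single matrix $D^{(d)}$. This is why one matrix generates the stable Hecke algebra.

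\subsection{Relation to earlier work}
In \cite{HJ26}, part (a) rests on the decomposition of Quot schemes by boundary lattices constructed in \cite[\S6]{HJ23b}, followed by a parametrization of the boundary lattices modulo $T^4$. (For general orders with finite residue fields, Lynch \cite{Lyn26} obtains a similar reduction by M\"obius inversion.) Part (e) rests on a $q$-difference equation, which is checked entry by entry from (b) by means of a telescoping identity. We use neither the decomposition, nor the parametrization, nor the telescoping identity. They are all replaced by applications of Goursat's lemma (Lemma~\ref{lem:graph}).

Our proof of (a) refines by isomorphism class two reductions that Huang and Jiang used for the modules $R^d$ and $\tl R^d$: reduction modulo $\m$ \cite{HJ23a} and the saturation $L\mapsto\tl RL$ \cite{HJ23b}; see also \cite[\S2]{Hua25}. We observe that the first works for every $\E^{(d)}_a$ and changes a sublattice only by a free summand. Theorem~\ref{thm:branch} is a singular analogue of the usual induction on the rank over a discrete valuation ring. The idea of sorting submodules by extension class is familiar from Hall algebras \cite{Rie94}. The passage from Quot to Coh in \S\ref{sec:coh} is the argument of \cite[\S3]{HJ26}, included for completeness, and the formal deductions of (b), (c) and (f) also follow that paper.

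\section{Lattices and graphs}

\subsection{Lattices}
A \textit{lattice} is a finitely generated torsion-free $R$-module, and a \textit{sublattice} is a submodule of finite colength. If $L$ has rank $d$, then $\tl L:=\tl RL=L+TL$ is free of rank $d$ over $\tl R$, and $T^2\tl L=\m L\subseteq L$. Define the \textit{type} of $L$ to be $d-\dim_k\tl L/L$. It is unchanged by adding a free summand or by extending $k$. We recall the well-known classification.

\begin{lemma}\label{lem:type}
A lattice $L$ of rank $d$ is isomorphic to $\E^{(d)}_b$, where $b$ is its type. Moreover, $\Ext^1_R(L,R)=0$.
\end{lemma}

\begin{proof}
Choose a basis of $\tl L/T\tl L$ whose first $b$ vectors span the subspace $\{v\in\tl L:Tv\in L\}/T\tl L$, and lift it to $v_1,\dots,v_d\in L$. These form an $\tl R$-basis of $\tl L$, and $L/T^2\tl L$ has basis $v_1,\dots,v_d,Tv_1,\dots,Tv_b$. So $L=\bigoplus_{i\le b}\tl Rv_i\oplus\bigoplus_{i>b}Rv_i$, which has type $b$.

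The ring $R\simeq k[\![x,y]\!]/(x^3-y^2)$ is Gorenstein of dimension one, so it has injective dimension one over itself \cite[\S3.1]{BH98}. Since $\tl R\simeq\m$, we get $\Ext^1_R(\tl R,R)\simeq\Ext^2_R(k,R)=0$.
\end{proof}

\subsection{Motivic counting}
Parameter spaces and fibers always carry their reduced structures. The following standard fact (cf.~\cite{Seb04}) lets us count in $\KVar$ fiber by fiber.

\begin{lemma}\label{lem:fiber}
Let $X\to Y$ be a morphism of $k$-varieties and let $F$ be a $k$-variety. Suppose that the fiber over each scheme-theoretic point $y\in Y$ is isomorphic to $F_{\kappa(y)}$ over $\kappa(y)$. Then $[X]=[F][Y]$.
\end{lemma}

\begin{proof}
At a generic point of $Y$, the isomorphism of fibers spreads out to an isomorphism of $X$ with $F\times Y$ over a nonempty open subset of $Y$. Remove this subset and use Noetherian induction.
\end{proof}

Sublattices of colength $n$ in $M$ contain $\m^{n+1}M=T^{2n+2}\tl M$, so they are points of a Grassmannian of $\tl M/T^{2n+2}\tl M$. We will \textit{sort} sublattices $L$ by their image under a fixed map, by their intersection with a fixed submodule, or by $L+TL$. Each of these is the image or kernel of a map of vector bundles. The loci where its colength is constant are therefore locally closed, and on each of them it defines a morphism to a Grassmannian. In particular, the loci of fixed type are locally closed.

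Sorting always means applying Lemma~\ref{lem:fiber} to these morphisms. A point with residue field $k'$ is a module over $k'[\![T^2,T^3]\!]$. Our descriptions of fibers are valid over every field, so we write them with $k'=k$. The \textit{series} of a family of sublattices is $\sum_n[X_n]t^n$, where $X_n$ is the locus of its members of colength $n$.

\subsection{Graphs}
Our main tool is the following form of Goursat's lemma.

\begin{lemma}\label{lem:graph}
Let $S$ be one of $k$, $R$, $\tl R$. Let $A,B$ be finitely generated $S$-modules, and let $B_0\subseteq B$ be a submodule of colength $n$. The submodules $L\subseteq A\oplus B$ that project onto $A$ and satisfy $L\cap B=B_0$ have colength $n$. They form the affine space $\Hom_S(A,B/B_0)$, via
\[
\phi\longmapsto\Gamma_\phi=\{(x,y)\in A\oplus B:\phi(x)=y\bmod B_0\}.
\]
The class of the extension $0\to B_0\to\Gamma_\phi\to A\to0$ is the image of $\phi$ under the connecting map $\partial:\Hom_S(A,B/B_0)\to\Ext^1_S(A,B_0)$.
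\end{lemma}

\begin{proof}
The conditions say that $L/B_0$ is a complement to $B/B_0$ in $A\oplus B/B_0$, that is, the graph of a map $\phi$. Graphs of $k$-linear maps form a standard affine chart of the Grassmannian, in which $S$-linearity cuts out a linear subspace. Finally, $\Gamma_\phi$ is the pullback of $B\to B/B_0$ along $\phi$, and this is the definition of $\partial\phi$.
\end{proof}

If $A$ is free of rank $j$, then the affine space has dimension $jn$ and $\Gamma_\phi\simeq A\oplus B_0$. Thus passing from a family of submodules $B_0$ to the family of all corresponding $L$ substitutes $\L^jt$ for $t$ in the series. For $S=R$, it also preserves types.

\section{From Quot to Coh}\label{sec:coh}

\begin{proposition}\label{prop:coh}
We have $\Zhat_R(t_1,\dots,t_r)=\lim_{d\to\infty}Z_{R^d}(q^dt_r,\dots,q^dt_1)$.
\end{proposition}

\begin{proof}
The constant terms agree. Fix $\mathbf n$ with $n=\sum n_i>0$, and a flag $V_\bullet$ in $V=k^n$ with $\dim V_i/V_{i-1}=n_i$. Let $P\subseteq\GL(V)$ be its stabilizer. Let $C$ be the variety of $R$-module structures on $V$ preserving the flag; these are the flag-preserving pairs of commuting nilpotent matrices $x,y$ with $x^3=y^2$. Then $\Coh_{\mathbf n}(R)$ is the quotient stack of $C$ by $P$. As $P$ is a special group, its class is $[C]/[P]$; see \cite{BD07}.

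Let $U_d\subseteq C\times V^d$ be the open set where the map $\pi:R^d\to V$ given by the $d$ vectors is surjective. Setting $L_i=\pi^{-1}(V_{r-i})$ defines a morphism $U_d\to\Quot_{(n_r,\dots,n_1)}(R^d)$. Its fiber over $L_\bullet$ consists of the linear isomorphisms $R^d/L_r\to V$ that match the two flags, so it is isomorphic to $P$. Outside $U_d$, the $d$ vectors lie in a common hyperplane. Hence the complement of $U_d$ has dimension at most $\dim C+(n-1)(d+1)$, and this bound minus $nd$ tends to $-\infty$. Therefore
\[
q^{nd}[\Quot_{(n_r,\dots,n_1)}(R^d)]=q^{nd}[U_d]/[P]\longrightarrow[C]/[P].\qedhere
\]
\end{proof}

\section{Hecke transition matrices of the cusp}
Here we prove parts (a), (b) and (c) of Theorem~\ref{thm:main}.

\subsection{Sublattices of $\tl R^l$}

\begin{lemma}\label{lem:last-row}
For $0\le b\le l$ we have
\[
H^{(l)}(t)_{l,b}=\qbinom lb_\L\frac{(\L^lt)^{l-b}}{(t;\L)_l}.
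\]
\end{lemma}

\begin{proof}
Let $z_l(t)$ be the series of $\tl R$-submodules of $\tl R\oplus\tl R^{l-1}$. Sort them by their image $T^j\tl R$ in the first summand. This image is free of rank one, so Lemma~\ref{lem:graph} gives $z_l(t)=\sum_{j\ge0}t^jz_{l-1}(\L t)$. We recover the classical formula $z_l(t)=1/(t;\L)_l$; cf.~\cite{Sol77}.

Now sort the sublattices $L\subseteq\tl R^l$ of type $b$ by $\tl L$. The choices of $\tl L$ have series $z_l(t)$, and a basis of $\tl L$ identifies the fiber over it with the fiber over $\tl R^l$. By Nakayama's lemma and $R=k+T^2\tl R$, the latter consists of the $k$-subspaces of codimension $l-b$ in
\[
\tl R^l/T^2\tl R^l=k^l\oplus Tk^l
\]
that project onto $k^l$. By Lemma~\ref{lem:graph}, such a subspace is given by a $b$-dimensional subspace $B_0\subseteq Tk^l$ and a linear map $k^l\to Tk^l/B_0$. So the fiber contributes $\qbinom lb_\L\L^{l(l-b)}t^{l-b}$.
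\end{proof}

\subsection{Arbitrary lattices and flags}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)(b)(c)]
(a) Sort the sublattices $L\subseteq\tl R^a\oplus R^{d-a}$ of type $b$ by their image $W$ in $(R/\m)^{d-a}$. Write $\dim W=d-l$, so that $a\le l\le d$ and $W$ ranges over a Grassmannian of class $\qbinom{d-a}{d-l}_\L$. After a constant change of basis in $R^{d-a}$, the preimage of $W$ is $B\oplus A$, where
\[
B=\tl R^a\oplus\m^{\oplus(l-a)}\simeq\tl R^l,\qquad A=R^{d-l}.
\]
It has colength $l-a$. By Nakayama's lemma, a sublattice of $B\oplus A$ has image $W$ exactly when it projects onto $A$. Since $A$ is free, Lemma~\ref{lem:graph} gives
\[
H^{(d)}(t)_{a,b}=\sum_{l=\max\{a,b\}}^d\qbinom{d-a}{d-l}_\L\,t^{l-a}\,H^{(l)}(\L^{d-l}t)_{l,b}.
\]
Inserting Lemma~\ref{lem:last-row} gives (a), term by term.

(b) Since $\qbinom nj_\L=q^{-j(n-j)}\qbinom nj_q$, part (a) can be written as
\[
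H^{(d)}(q^dt)_{a,b}=\sum_{l=\max\{a,b\}}^d\qbinom{d-a}{l-a}_q\qbinom lb_q
\frac{q^{l(l-a)-b(l-b)}\,t^{2l-a-b}}{(qt;q)_l}.
\]
Only $l\le(n+a+b)/2$ contributes to the coefficient of $t^n$, and $\qbinom{d-a}{l-a}_q$ tends to $1/(q;q)_{l-a}$. This proves (b). The terms with $2l-a-b\le1$ give $\Hhat_0=I$ and the entries of $\Hhat_1$ listed in (e).

(c) Sort flags in $\E^{(d)}_a$ by their first member $L_1$. If $L_1$ has type $b$, then Lemma~\ref{lem:type} identifies the fiber with $\Quot_{(n_2,\dots,n_r)}(\E^{(d)}_b)$. Hence
\[
Z_{\E^{(d)}_a}(t_1,\dots,t_r)=\sum_{b=0}^dH^{(d)}(t_1)_{a,b}\,Z_{\E^{(d)}_b}(t_2,\dots,t_r),
\]
and (c) follows by induction on $r$.
\end{proof}

We record two consequences. First, $2l-a-b\ge|a-b|$ in (a) and (b), so
\begin{equation}\label{eq:band}
(H^{(d)}_n)_{a,b}=0\quad\text{and}\quad(\Hhat_n)_{a,b}=0\qquad\text{if }|a-b|>n.
\end{equation}
In a product of these matrices, each entry and each row sum therefore has a number of nonzero terms bounded independently of $d$. So such products commute with the limit $d\to\infty$.

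Second, the entries of $H^{(d)}_n$ are integer polynomials in $\L$ that do not depend on $k$. An identity among them that holds for every $k$ holds in the polynomial ring, as one sees by counting points over finite fields. We may thus regard $q$ as an indeterminate and take limits in $\Z(\!(q)\!)$, which maps continuously to $\KStck$.

\section{Free summands and the stable Hecke algebra}
It remains to prove Theorems~\ref{thm:branch} and~\ref{thm:hecke}, and parts (d), (e) and (f) of Theorem~\ref{thm:main}. So far we have applied Lemma~\ref{lem:graph} with $A$ free. We now apply it with $B$ free.

\subsection{Adding a free summand}

\begin{proof}[Proof of Theorem~\ref{thm:branch}]
Fix $a,b\le d$. Sort the sublattices $L$ of type $b$ in $\E^{(d+1)}_a=\E^{(d)}_a\oplus R$ by their image in $\E^{(d)}_a$. By Lemma~\ref{lem:type}, this gives
\[
\overline H^{(d+1)}(t)=H^{(d)}(t)\,K^{(d)}(t),
\]
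where $K^{(d)}(t)_{c,b}$ is the series of sublattices $L\subseteq A\oplus R$ of type $b$ that project onto $A=\E^{(d)}_c$. Sort these in turn by the ideal $J=L\cap R$. They are the graphs $\Gamma_\phi$ of type $b$, for $\phi\in\Hom_R(A,R/J)$. Since $\Ext^1_R(A,R)=0$, there is an exact sequence
\begin{equation}\label{eq:ext}
0\to\frac{\Hom_R(A,R)}{\Hom_R(A,J)}\to\Hom_R(A,R/J)\xrightarrow{\ \partial\ }\Ext^1_R(A,J)\to0.
\end{equation}
To find the dimension of its first term, we use the following remark. If $M$ is a lattice and $0\ne f\in\tl R$ satisfies $fM\subseteq M$, then
\begin{equation}\label{eq:index}
\dim_kM/fM=\dim_k\tl M/f\tl M=\operatorname{rank}(M)\cdot\ord_T(f),
\end{equation}
because $\tl M/M\simeq f\tl M/fM$.

\textit{Principal ideals.} Let $J=fR$ have colength $n$. Then $\Ext^1_R(A,J)=0$, so every $\Gamma_\phi$ is isomorphic to $A\oplus R$ and has type $c$. By \eqref{eq:ext} and \eqref{eq:index}, the space $\Hom_R(A,R/J)$ has dimension $dn$. The principal ideals have series $H^{(1)}(t)_{0,0}=1+\L t^2/(1-t)$ by Theorem~\ref{thm:main}(a). Replacing $t$ by $\L^dt$, we find that their contribution to $K^{(d)}(t)$ is
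\[
\Bigl(1+\frac{\L^{2d+1}t^2}{1-\L^dt}\Bigr)I.
\]

\textit{Nonprincipal ideals.} By Lemma~\ref{lem:type} these are $\tl R$-modules. So they are the ideals $J_n=T^{n-1}\m$, one of each colength $n\ge1$. Multiplication by $T^{n-1}$ identifies $\m$ with $J_n$, and \eqref{eq:ext} becomes a linear surjection
\[
\partial_n:\Hom_R(A,R/J_n)\longrightarrow\Ext^1_R(A,\m)
\]
whose target does not depend on $n$. As $\Hom_R(A,J_n)=T^{n-1}\Hom_R(A,\m)$, formula \eqref{eq:index} gives $\dim\ker\partial_n=\dim\ker\partial_1+d(n-1)$. Splitting $\partial_n$ and $\partial_1$, we obtain a linear isomorphism
\[
\Hom_R(A,R/J_n)\simeq\Hom_R(A,R/\m)\times k^{d(n-1)}
\]
that carries $\partial_n$ to $\partial_1\circ\mathrm{pr}_1$. It preserves the type of the graph, since $\Gamma_\phi$ is the middle term of the extension $\partial_n\phi$. This stays true over every extension $k'$ of $k$, because $\Hom$ and $\Ext$ commute with the flat base change $R\to k'[\![T^2,T^3]\!]$.

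Let $D_{c,b}$ be the class of the locus of $\phi\in\Hom_R(A,R/\m)$ whose graph has type $b$. We have shown that the corresponding locus for $J_n$ has class $\L^{d(n-1)}D_{c,b}$. So the contribution of the nonprincipal ideals to $K^{(d)}(t)$ is
\[
\sum_{n\ge1}\L^{d(n-1)}t^nD=\frac{t}{1-\L^dt}\,D.
\]

Adding the two contributions gives \eqref{eq:branch} with $D$ in place of $D^{(d)}$. The coefficient of $t$ in that identity reads $\overline H^{(d+1)}_1=H^{(d)}_1+D$, so $D=D^{(d)}$.
\end{proof}

\subsection{Passing to infinite rank}

\begin{proof}[Proof of Theorem~\ref{thm:hecke} and Theorem~\ref{thm:main}(d)(e)(f)]
Replace $t$ by $q^{d+1}t$ in \eqref{eq:branch} and let $d\to\infty$. By the definition of $\Hhat(t)$,
\[
\overline H^{(d+1)}(q^{d+1}t)\to\Hhat(t),\qquad
H^{(d)}(q^{d+1}t)\to\Hhat(qt),\qquad
q^{d+1}D^{(d)}\to(1-q)\Hhat_1.
\]
In view of \eqref{eq:band}, we get
\begin{equation}\label{eq:difference}
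\Hhat(t)=\Hhat(qt)K(t),\qquad K(t)=\frac{(1-qt+qt^2)I+(1-q)t\,\Hhat_1}{1-qt}.
\end{equation}
After multiplying by $1-qt$, the coefficient of $t^{m+1}$ gives
\[
(1-q^{m+1})\Hhat_{m+1}=(1-q)q^m\Hhat_m\Hhat_1+q(1-q^m)\Hhat_m+q^m\Hhat_{m-1}.
\]
Dividing by $(1-q)q^m$ yields \eqref{eq:three-term}. By induction every $\Hhat_m$ is a polynomial in $\Hhat_1$, and Theorem~\ref{thm:hecke} follows.

Proposition~\ref{prop:coh}, part (c) and \eqref{eq:band} give
\[
\Zhat_R(t_1,\dots,t_r)=e_0^T\Hhat(t_r)\cdots\Hhat(t_1)\mathbf 1.
\]
The matrix factors commute by Theorem~\ref{thm:hecke}, which proves (d) and (f).

Finally, iterating \eqref{eq:difference} gives $\Hhat(t)=\Hhat(q^Nt)\prod_{s=0}^{N-1}K(q^st)$. Write $\Hhat(t)^{-1}=\sum_jG_jt^j$, where $G_0=I$ and each $G_j$ is a polynomial in $\Hhat_1$. The coefficient of $t^m$ in $\prod_{s=0}^{N-1}K(q^st)$ is then $\sum_{j=0}^mq^{Nj}G_j\Hhat_{m-j}$, which tends to $\Hhat_m$ as $N\to\infty$. So the partial products $(qt;q)_N\prod_{s=0}^{N-1}K(q^st)$ of the infinite product in (e) converge to $(qt;q)_\infty\Hhat(t)$. This proves (e).
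\end{proof}

\begin{thebibliography}{HJ23b}

\bibitem[BD07]{BD07}
K.~Behrend and A.~Dhillon, \emph{On the motivic class of the stack of bundles}, Adv. Math. \textbf{212} (2007), 617--644.

\bibitem[BH98]{BH98}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[HJ23a]{HJ23a}
Y.~Huang and R.~Jiang, \emph{Punctual Quot schemes and Cohen--Lenstra series of the cusp singularity}, arXiv:2305.06411.

\bibitem[HJ23b]{HJ23b}
Y.~Huang and R.~Jiang, \emph{Motivic Coh and Quot zeta functions of singular curves}, arXiv:2312.12528.

\bibitem[HJ26]{HJ26}
Y.~Huang and R.~Jiang, \emph{Flag Quot and Coh zeta functions}, arXiv:2611.39529.

\bibitem[Hua25]{Hua25}
Y.~Huang, \emph{Coh zeta functions for inert quadratic orders}, arXiv:2507.21966.

\bibitem[Lyn26]{Lyn26}
S.~B. Lynch, \emph{Solomon zeta functions over arithmetic orders}, arXiv:2607.12302.

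\bibitem[Rie94]{Rie94}
C.~Riedtmann, \emph{Lie algebras generated by indecomposables}, J. Algebra \textbf{170} (1994), 526--546.

\bibitem[Seb04]{Seb04}
J.~Sebag, \emph{Int\'egration motivique sur les sch\'emas formels}, Bull. Soc. Math. France \textbf{132} (2004), 1--54.

\bibitem[Sol77]{Sol77}
L.~Solomon, \emph{Zeta functions and integral representation theory}, Adv. Math. \textbf{26} (1977), 306--326.

\end{thebibliography}

\end{document}
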